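# Interference of cosmic string spacetimes with arbitrary tensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The response of an Unruh–DeWitt detector to a superposition of two cosmic strings has been obtained only for integer topological charges, at lowest order in the coupling, and from a postulated correlator between the branches. We derive this correlator for arbitrary real tensions by splitting and recombining the geometry along null planes. No particles are created, and for a large interferometer the result is independent of the splitting and recombination profiles. It determines the probabilities of a smeared detector at every coupling strength. For Lorentzian switching of width $T$ we reduce the interference term to an integral of elementary functions. For light strings it is a universal function of $r\Delta\mu/T$, where $r$ is the distance to the string and $\Delta\mu$ the difference in tension. We also prove that every symmetric unitary identification of the two fields gives an interference term of order at most $r^{-1/2}$ at unequal tensions, and that this exponent is sharp. This excludes the far-field resonances previously found at rational charge ratios.

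## I. Introduction

Cosmic strings are line defects that may have formed in phase transitions of the early universe [1]. Outside a straight string, spacetime is a flat cone fixed by the tension $\mu$. This simplicity makes strings a natural setting in which to ask what a local probe would see if the geometry were in a quantum superposition.

Foo and collaborators developed an operational approach to this question, based on Unruh–DeWitt (UDW) detectors [2], for de Sitter space, black holes and periodically identified flat space [3–5]. It requires a two-point function with one point in each geometry. For branches that differ by a displacement, this function follows from a change of quantum reference frame [6,7]. For inequivalent branches it has been postulated. Refs. [4,5] build both fields from one field on a covering space. Gauvin and Mann [8] stipulate common incoming scattering modes for two spherical shells.

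Arias, Gauvin, Izquierdo and Mann [9] applied the covering prescription to strings whose topological charges $\eta=(1-4\mu)^{-1}$ are integers $N$ and $M$. They obtained

$$
G^+_{NM}=\frac{\gcd(N,M)}{\sqrt{NM}}\;G^+_{\operatorname{lcm}(N,M)},\tag{1}
$$

where $G_L^+$ is the Wightman function for charge $L$. At second order in the coupling they found resonances at simple ratios $N/M$. They note that Eq. (1) rests on an assumption. Moreover, the lightest string with an integer charge has $\mu=1/8$, while the microwave background requires $\mu\lesssim10^{-7}$ [10].

In this paper we treat the superposition as an interferometer. The two branches begin and end with the same geometry, so their field states can be compared without a further postulate. We obtain four results.

1. The cross correlator is given by Eq. (10), for all real $\eta_1,\eta_2\ge1$ and for every history in the class defined in Sec. III.
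2. It governs the detector to all orders in the coupling. The lowest-order response is Eq. (19), and the gapless detector is solved exactly in Eq. (25).
3. The response of light strings obeys the scaling law (21), with an error that is uniform in the distance.
4. The bound (27) holds for every symmetric unitary identification of the fields, whatever dynamics produces it. Equation (1) does not come from a unitary identification.

We use two known ideas. Backgrounds with a covariantly constant null vector create no particles [11], and the scattering phases of a cone do not depend on energy [12,13]. Our units are $\hbar=c=G=1$.

## II. Quantum field theory on a cone of varying angle

A straight string has the metric

$$
ds^2=dt^2-dz^2-dr^2-b^2r^2d\vartheta^2,\qquad b=\frac1\eta=1-4\mu,
$$

where $\vartheta$ has period $2\pi$. Changing $b$ as a function of $t$ creates particles [14]. We change it on null planes instead. With $u=(t-z)/\sqrt2$ and $v=(t+z)/\sqrt2$, let

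$$
ds^2=2\,du\,dv-dr^2-f^2d\vartheta^2,\qquad f=r\,b(u,r).\tag{2}
$$

We take $b$ smooth and independent of $r$ in a tube around the axis, with each derivative $\partial_u^m(r\partial_r)^nb$ bounded. We also fix a constant $K$ such that

$$
K^{-1}\le b\le K,\qquad |r\partial_rb|+|r^2\partial_r^2b|\le K.\tag{3}
$$

The constant $K$ does not limit how fast $b$ changes with $u$.

Consider a massless, minimally coupled scalar field. Substituting $\phi=f^{-1/2}e^{-ikv+il\vartheta}\psi(u,r)$, with $k>0$ and $l\in\mathbb Z$, turns the Klein–Gordon equation into

$$
i\partial_u\psi=\frac{A(u)}{2k}\psi,\qquad
A=-\partial_r^2+V_l,\qquad
V_l=\frac{l^2}{f^2}+\frac{\partial_r^2\sqrt f}{\sqrt f}.\tag{4}
$$

The operator $A\ge0$ represents minus the transverse Laplacian, with the regular (Friedrichs) condition on the axis. Equation (3) gives

$$
|V_l(u,r)|\le K_l/r^2,\tag{5}
$$

where $K_l$ depends only on $K$ and $l$.

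Up to a bounded function, $V_l$ equals $[l^2/b(u,0)^2-1/4]/r^2$. For $l\neq0$, Hardy's inequality shows that the form domain of $A(u)$ is $H_0^1(0,\infty)$. For $l=0$ the singular part is independent of $u$. Closed semibounded forms with a fixed domain and twice continuously differentiable time dependence generate a unitary propagator [15]. We denote it by $W(u,u')$. It acts on functions $\psi(k,l,r)$ with squared norm $\sum_l\int dk\,dr\,|\psi|^2$.

Quantizing on the planes of constant $u$, as in Ref. [11], gives

$$
\phi(x)=\sum_l\int_0^\infty\frac{dk}{\sqrt{4\pi k}}\,
\frac{e^{-ikv+il\vartheta}}{\sqrt{2\pi f}}\,
[W(u,u_0)\hat a](k,l,r)+\text{H.c.},\tag{6}
$$

where $\hat a$ are the canonical annihilation operators on a reference plane $u_0$. The evolution never mixes $\hat a$ with $\hat a^\dagger$, so the vacuum $|0\rangle$ is preserved exactly.

In any interval of $u$ where the geometry is static, a mode with $A=p^2$ is proportional to $e^{-i\omega t+i\kappa z}$, with

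$$
\omega=\frac{p^2/2k+k}{\sqrt2},\qquad
\kappa=\frac{p^2/2k-k}{\sqrt2},\qquad
\frac{dk}{k}=-\frac{d\kappa}{\omega}.
$$

These are precisely the positive-frequency modes. Thus $|0\rangle$ is the usual ground state in every static stage.

On an exact cone, $A$ is diagonalized by the unitary Hankel transform

$$
(\mathcal H_\nu\psi)(p)=\int_0^\infty\sqrt{pr}\,J_\nu(pr)\,\psi(r)\,dr,\qquad \nu=\eta|l|.
$$

In this representation the vector $\phi(x)|0\rangle$ is

$$
h_\eta(x)=\sqrt{\frac{\eta p}{8\pi^2k}}\;
e^{i\omega t-i\kappa z-il\vartheta}J_{\eta|l|}(pr).\tag{7}
$$

## III. Unruh–DeWitt detector in a cosmic string interferometer

A control system with states $|1\rangle$ and $|2\rangle$ selects one of two histories $f_1,f_2$ of the above type. For some $U'>U>0$ and $0<R\le\infty$ we require the following.

- For $|u|\ge U'$ the two geometries are static and identical.
- For $|u|\le U$ each geometry is static, and $f_i=r/\eta_i$ for $r\le R$.

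The ramps in $U<|u|<U'$ are otherwise arbitrary.

The simplest example is $f_i=r\,b_i(u)$. Another is obtained by smoothing $\min(r/\eta_i,\;b_\infty r+2R)$ on the scale $R$, with $0<b_\infty<1/\eta_i$, and interpolating linearly between such profiles during the ramps. Tension is then exchanged between the string and a distant cylindrical shell. The total deficit angle is constant, and the two histories agree outside a cylinder.

On the plane $u=U'$ both branches describe the same field on the same geometry. The branch fields $\phi_1$ and $\phi_2$ are therefore given by Eq. (6) with $u_0=U'$, the same operators $\hat a$, and their respective propagators $W_i$. By Sec. II, the initial vacuum evolves to the same state $|0\rangle$ in both branches. The common vacuum assumed in Ref. [9] is thus exact here.

Curves of constant $(r,\vartheta,z)$ are geodesics of (2) with proper time $t$. A detector released at rest before the splitting consequently has the same coordinates and clock reading in both branches. It has levels $|g\rangle,|e\rangle$, gap $E\ge0$, and interaction

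$$
H_i(\tau)=\lambda\chi(\tau)
\left(e^{iE\tau}|e\rangle\langle g|+\text{H.c.}\right)\phi_i(\tau).
$$

Here $\phi_i(\tau)$ is the field at time $\tau$, integrated against a real spatial profile $\sigma_i$. For now $\chi$ and $\sigma_i$ are smooth and compactly supported, with $\sigma_i$ supported off the axis. We take $U$ and $R$ large enough that the interaction occurs within the static conical region. Let $S_i=\mathrm T\exp(-i\int H_i\,d\tau)$.

Prepare the detector in $|g\rangle$ and the control in a state with Bloch polar angle $\theta$. The probability of finding the control in its initial state and the detector in level $n\in\{g,e\}$ is

$$
\begin{aligned}
P_n&=\cos^4\frac\theta2\,X^n_{11}+\sin^4\frac\theta2\,X^n_{22}
+\frac12\sin^2\theta\;\mathrm{Re}\left(e^{-i\Phi}X^n_{12}\right),\\
X^n_{ij}&=\langle0,g|S_i^\dagger|n\rangle\langle n|S_j|0,g\rangle .
\end{aligned}\tag{8}
$$

The phase $\Phi$ is the relative phase of the branches with the detector off, including their vacuum energies. We treat it as a setting of the interferometer. The conditional excitation probability is $P_e/(P_e+P_g)$. A classical mixture of the two histories gives no term in $X_{12}^n$.

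At lowest order,

$$
X^e_{12}=\lambda^2\mathcal L+O(\lambda^4),\qquad
\mathcal L=\iint d\tau\,d\tau'\,\chi(\tau)\chi(\tau')
e^{-iE(\tau-\tau')}\langle0|\phi_1(\tau)\phi_2(\tau')|0\rangle .\tag{9}
$$

The single-string responses $\mathcal F_i$ are defined in the same way from $X^e_{ii}$.

The higher orders are also under control. If $\|\phi_i(\tau)|0\rangle\|\le B$, a product of $m$ fields applied to $|0\rangle$ has norm at most $(2B)^m\sqrt{m!}$. The $m$th Dyson term of $S_i|0,g\rangle$ therefore has norm at most

$$
\frac{\left(2B|\lambda|\int|\chi|\right)^m}{\sqrt{m!}} .
$$

The series converges for every $\lambda$. By Wick's theorem, each term of $X^n_{ij}$ is an integral of products of two-point functions, each bounded by $B^2$. Dominated convergence gives the following conclusion: *if the two-point functions converge pointwise and $B$ stays bounded, the exact probabilities (8) converge at every coupling.*

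## IV. Green's function for recombined cosmic string spacetimes

Let $U,R\to\infty$ with $K$ and the detector fixed. The value of $U'$ and the ramps may vary in any way along the limit. We shall prove that $B$ stays bounded and that the smeared two-point functions converge to those of

$$
\boxed{
\begin{aligned}
G^+_{ij}(x,x')={}&\frac{\sqrt{\eta_i\eta_j}}{8\pi^2}\sum_{l\in\mathbb Z}
e^{i\pi|l|(\eta_i-\eta_j)/2}\,e^{il\Delta\vartheta}\\
&\times\int_0^\infty p\,dp\int_{-\infty}^\infty\frac{d\kappa}{\omega}\,
e^{-i\omega\Delta t+i\kappa\Delta z}J_{\eta_i|l|}(pr)\,J_{\eta_j|l|}(pr'),
\end{aligned}}\tag{10}
$$

where $\omega=\sqrt{p^2+\kappa^2}$, $\Delta t=t-t'$, and similarly for $\Delta z$ and $\Delta\vartheta$. For $i=j$ this is the usual Wightman function on a cone.

Write $A_i^R$ for the operator (4) in the stage $|u|\le U$, and $A_i$ for that of the infinite cone. By Eq. (6), $\phi_i(\tau)|0\rangle$ is the one-particle vector

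$$
\Psi_i=W_i(U',0)\,\psi_i^R,\qquad
\psi_i^R(k)=\int\frac{dz}{\sqrt{4\pi k}}\;e^{ikv}e^{iuA_i^R/2k}\sqrt{f_i}\,\sigma_i(\cdot,z).\tag{11}
$$

In the integral $u,v=(\tau\mp z)/\sqrt2$, and $\sigma_i$ is resolved into angular harmonics. Let $\psi_i$ be the same integral with $A_i$ in place of $A_i^R$. We find the limit of $\langle\Psi_i,\Psi_j\rangle$ in three steps.

*The distant geometry drops out.* Vectors of bounded support in the domain of $A_i$ form a core for it. On each such vector, $A_i^R=A_i$ once $R$ is large. Hence $A_i^R\to A_i$ in the strong resolvent sense, and bounded continuous functions of these operators converge strongly [16]. In particular $\psi_i^R(k)\to\psi_i(k)$ for every $k$.

The norms converge as well. We have

$$
\|\psi_i^R\|^2=\langle\sigma_i,(2\omega_R)^{-1}\sigma_i\rangle,
$$

where $\omega_R^2$ is minus the spatial Laplacian. By Eq. (3) the spatial metric is uniformly equivalent to the Euclidean one. Sobolev's inequality therefore bounds $\langle\sigma_i,\omega_R^{-2}\sigma_i\rangle$ by a constant times $\|\sigma_i\|_{6/5}^2$, uniformly in $R$. Frequencies below $\epsilon$ thus contribute $O(\epsilon)$ to the squared norm, while the expectation of $1/\max(\omega_R,\epsilon)$ converges for each $\epsilon>0$.

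Pointwise convergence in $k$ and convergence of the norms imply $\psi_i^R\to\psi_i$ in norm. Since the norms do not depend on $\tau$, the constant $B$ stays bounded.

*The radiation becomes an outgoing wave.* For $u>0$ define the unitary map

$$
(Z_u\zeta)(k,l,r)=\sqrt{k/u}\;e^{ikr^2/2u}\,\zeta(k,l,kr/u).
$$

This is the standard asymptotic form of a Schrödinger wave [17]. It does not depend on the branch. With $\nu=\eta_i|l|$, Weber's second exponential integral [18] gives the kernel of $e^{-iuA_i/2k}$ as

$$
\frac ku\sqrt{rr'}\;e^{-i\pi(\nu+1)/2}\,e^{ik(r^2+r'^2)/2u}J_\nu(krr'/u).
$$

Equivalently, $e^{-iuA_i/2k}=e^{-i\pi(\nu+1)/2}Z_u\mathcal H_\nu\,e^{ikr^2/2u}$. Put

$$
\zeta_i=e^{-i\pi(\eta_i|l|+1)/2}\,\mathcal H_{\eta_i|l|}\psi_i.\tag{12}
$$

Dominated convergence then gives

$$
\|e^{-iuA_i/2k}\psi_i-Z_u\zeta_i\|=\|(e^{ikr^2/2u}-1)\psi_i\|\longrightarrow0
\qquad(u\to\infty).\tag{13}
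$$

*Recombination leaves the outgoing wave unchanged.* Let $\zeta$ be smooth, compactly supported in $k,p>0$, and nonzero for finitely many $l$. Direct differentiation gives

$$
\left(i\partial_u+\frac{\partial_r^2}{2k}\right)Z_u\zeta=\frac{k}{2u^2}\,Z_u\partial_p^2\zeta .
$$

At $r=pu/k$, Eq. (5) reads $|V_l|/2k\le kK_l/(2u^2p^2)$. So $Z_u\zeta$ solves Eq. (4) up to an error of order $u^{-2}$, for every history. Duhamel's formula yields, for $U'>u_1>0$,

$$
\|W_i(U',u_1)Z_{u_1}\zeta-Z_{U'}\zeta\|
\le\frac{\|k\,\partial_p^2\zeta\|+\|kK_l\,p^{-2}\zeta\|}{2u_1}.\tag{14}
$$

Such $\zeta$ are dense, and the operators on the left are unitary. Hence the left side tends to zero as $u_1\to\infty$ for every square-integrable $\zeta$, uniformly in $U'$ and in the history.

We now combine the three steps. For $0<u_1<U$,

$$
\begin{aligned}
\|\Psi_i-Z_{U'}\zeta_i\|\le{}&
\|e^{-iu_1A_i^R/2k}\psi_i^R-e^{-iu_1A_i/2k}\psi_i\|\\
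&+\|e^{-iu_1A_i/2k}\psi_i-Z_{u_1}\zeta_i\|\\
&+\|W_i(U',u_1)Z_{u_1}\zeta_i-Z_{U'}\zeta_i\|.
\end{aligned}
$$

The last two terms are small for large $u_1$, by Eqs. (13) and (14). At fixed $u_1$ the first vanishes as $R\to\infty$. Since the unitary $Z_{U'}$ is the same in both branches,

$$
\langle\Psi_i(\tau),\Psi_j(\tau')\rangle\longrightarrow
\langle\zeta_i(\tau),\zeta_j(\tau')\rangle .
$$

Inserting Eqs. (7) and (12) proves Eq. (10). By Sec. III, the exact probabilities converge to the sum of the Dyson series with contractions (10).

The phases in Eq. (10) are those of the outgoing wave operator between two static inverse-square Hamiltonians, which is $e^{i\pi(\nu-\nu')/2}\mathcal H_\nu\mathcal H_{\nu'}$ [13, Theorem 6.1]. What we have shown is that every recombination in our class implements this operator. An identification by incoming modes, analogous to that of Ref. [8], would give the complex conjugate phases.

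## V. Results for transition probabilities

Having taken the limit of a large interferometer, we let the detector shrink to a point at distance $r$. We use the switching function of Ref. [9],

$$
\chi(\tau)=\frac{(T/2)^2}{\tau^2+(T/2)^2},\qquad
|\hat\chi(\omega)|^2=\frac{\pi^2T^2}{4}e^{-|\omega|T}.
$$

The Minkowski response is $\mathcal F_0=e^{-ET}/16$. The inequality $|J_\nu(x)|\le\min\{1,(x/2)^\nu/\Gamma(\nu+1)\}$ shows that the sums over $l$ below grow at most linearly in $p$. This justifies the pointlike limit and the exchanges of sums and integrals. We write

$$
\bar\eta=\frac{\eta_1+\eta_2}{2},\qquad\Delta\eta=\eta_1-\eta_2 .
$$

### A. Response for arbitrary tensions

Insert Eq. (10) into Eq. (9). Trade $\kappa$ for the angle $\gamma$ defined by $\cos\gamma=p/\omega$, and put $a=T/\cos\gamma$. This gives

$$
\frac{\mathcal L}{\mathcal F_0}=\sqrt{\eta_1\eta_2}\int_0^{\pi/2}\cos\gamma\,d\gamma\sum_lI_l(a),\tag{15}
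$$

$$
I_l(a)=e^{i\pi|l|\Delta\eta/2}\,a^2\int_0^\infty p\,e^{-ap}J_{\eta_1|l|}(pr)J_{\eta_2|l|}(pr)\,dp.\tag{16}
$$

Neumann's product formula and the Laplace transform of a Bessel function [18] can be written as

$$
e^{i\pi(\nu_1-\nu_2)/2}J_{\nu_1}(x)J_{\nu_2}(x)
=\int_0^\pi\frac{d\alpha}{\pi}\,e^{i(\nu_1-\nu_2)\alpha}J_{\nu_1+\nu_2}(2x\sin\alpha),
$$

$$
\int_0^\infty e^{-ap}J_\nu(xp)\,dp=\frac{e^{-\nu y}}{x\cosh y},\qquad \sinh y=\frac ax .
$$

Differentiating the second formula in $a$, we obtain

$$
I_l(a)=\int_0^\pi\frac{d\alpha}{\pi}\,e^{i|l|\Delta\eta\,\alpha}\,q_{2\bar\eta|l|}(y),\qquad
q_\nu(y)=\tanh^2y\,(\nu+\tanh y)\,e^{-\nu y},\tag{17}
$$

with $\sinh y=a/(2r\sin\alpha)$. The sum over $l$ now consists of a geometric series and its derivative. Define

$$
\sinh y=\frac{T}{2r\sin\alpha\cos\gamma},\qquad
w=\bar\eta y-\frac i2\Delta\eta\,\alpha,\qquad
\langle\!\langle\,\cdot\,\rangle\!\rangle=\int_0^{\pi/2}\!\cos\gamma\,d\gamma\int_0^\pi\frac{d\alpha}{\pi}\,(\cdot).\tag{18}
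$$

Using $\sum_le^{-2|l|w}=\coth w$, we arrive at

$$
\boxed{\;
\frac{\mathcal L}{\mathcal F_0}=\sqrt{\eta_1\eta_2}\;
\Big\langle\!\!\Big\langle\tanh^2y\left[\frac{\bar\eta}{\sinh^2w}+\tanh y\,\coth w\right]\Big\rangle\!\!\Big\rangle .\;}\tag{19}
$$

Setting $\eta_1=\eta_2$ gives the responses $\mathcal F_i$. Because $y\ge\operatorname{arsinh}(T/2r)>0$, the interference term is real analytic in both tensions.

As a check, take $\eta_1=\eta_2=2$. The right side becomes $\langle\!\langle1+2\tanh^4y-\tanh^2y\rangle\!\rangle$. The $\alpha$ integral gives $1+(1+4r^2\cos^2\gamma/T^2)^{-3/2}$, and the $\gamma$ integral then gives $1+T^2/(4r^2+T^2)$. This is the single-string image sum of Ref. [9].

### B. Light strings and dependence on distance

Introduce the scaling variable and scaling function

$$
\xi=\frac{r\,\Delta\eta}{T\bar\eta}=\frac{4(\mu_1-\mu_2)}{1-2(\mu_1+\mu_2)}\,\frac rT,\qquad
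\mathcal V(\xi)=\big\langle\!\big\langle(1-i\xi\,\alpha\sin\alpha\cos\gamma)^{-2}\big\rangle\!\big\rangle.\tag{20}
$$

We claim that, for $|\Delta\eta|\le1$ and all $r,T>0$,

$$
\left|\frac{\mathcal L}{\mathcal F_0}-\frac{\sqrt{\eta_1\eta_2}}{\bar\eta}\,\mathcal V(\xi)\right|
\le c_*\min\left(\bar\eta-1,\;\frac Tr\right),\tag{21}
$$

where $c_*$ depends only on an upper bound for $\bar\eta$.

To prove this, put $\beta=\Delta\eta\,\alpha/2$ and $\tilde w=\bar\eta\sinh y-i\beta$. Then $|\beta|\le\pi/2$, and the integrand of $\mathcal V$ is $\bar\eta^2\sinh^2y/\tilde w^2$. The difference in Eq. (21) is therefore $\sqrt{\eta_1\eta_2}\,\langle\!\langle D\tanh^2y\rangle\!\rangle$, with

$$
D=\frac{\bar\eta}{\sinh^2w}+\tanh y\coth w-\frac{\bar\eta\cosh^2y}{\tilde w^2}.
$$

Regard $D$ as a function of $y$, $\bar\eta$ and $\beta$. For $y\ge1$ we have $|\sinh w|,|\tilde w|\ge\sinh y$, so $D$ and its first derivatives in $\bar\eta$ and $\beta$ are bounded. For $y\le1$ write

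$$
\begin{aligned}
D={}&\bar\eta\left(\frac1{\sinh^2w}-\frac1{w^2}\right)+\tanh y\left(\coth w-\frac1w\right)\\
&+\frac{\tanh y}{w}-\frac{\bar\eta\sinh^2y}{\tilde w^2}
+2\bar\eta^2\int_y^{\sinh y}\frac{dx}{(\bar\eta x-i\beta)^3}.
\end{aligned}
$$

The brackets in the first line are analytic for $|\mathrm{Im}\,w|<\pi$. In the second line, $|w|$, $|\tilde w|$ and $|\bar\eta x-i\beta|$ are at least $y$, and $\sinh y-y=O(y^3)$. Hence $D$ is bounded, and its first derivatives in $\bar\eta$ and $\beta$ are $O(1/y)$.

Finally, $D$ vanishes identically at $\bar\eta=1$, $\beta=0$. Also $|\beta|\le\pi(\bar\eta-1)$, because $\eta_i\ge1$. The mean value theorem gives

$$
|D|\le\text{const}\times\min\{1,\;(\bar\eta-1)\coth y\}.
$$

Equation (21) follows, since $\tanh y\le1$ and

$$
\langle\!\langle\tanh^2y\rangle\!\rangle
=\int_0^{\pi/2}\frac{\cos\gamma\,d\gamma}{\sqrt{1+4r^2\cos^2\gamma/T^2}}\le\frac{\pi T}{4r}.
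$$

The $\gamma$ integral in $\mathcal V$ is elementary:

$$
\mathcal V(\xi)=\int_0^\pi\frac{d\alpha}{\pi}\,\Lambda(\xi\alpha\sin\alpha),\qquad
\Lambda(s)=\frac1{1+s^2}+\frac{s\,(i\pi/2-\operatorname{arsinh}s)}{(1+s^2)^{3/2}}.\tag{22}
$$

We have $\mathcal V(-\xi)=\mathcal V(\xi)^*$. Expanding Eq. (20) gives

$$
\mathcal V(\xi)=1+\frac{i\pi}2\,\xi-\left(\frac{\pi^2}3-\frac12\right)\xi^2+O(\xi^3).\tag{23}
$$

For $\xi\to+\infty$ we use $\Lambda(s)=O((1+|s|)^{-3/2})$. The range $\alpha>\pi/2$ contributes $O(1/\xi)$. In the remaining range we put $\alpha=x/\sqrt\xi$ and apply dominated convergence. Since

$$
\int_0^\infty\frac{dx}{(1-ix^2\cos\gamma)^2}=\frac{\pi e^{i\pi/4}}{4\sqrt{\cos\gamma}},\qquad
\int_0^{\pi/2}\sqrt{\cos\gamma}\,d\gamma=\sqrt{\frac2\pi}\,\Gamma(3/4)^2,
$$

we obtain

$$
\mathcal V(\xi)\sim\frac{\Gamma(3/4)^2}{\sqrt{8\pi\xi}}\;e^{i\pi/4}.\tag{24}
$$

For small tensions, Eq. (21) says that, uniformly in the distance,

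$$
\mathcal F_i/\mathcal F_0=1+O(\mu_i),\qquad
\mathcal L/\mathcal F_0=\mathcal V(\xi)+O(\mu_1+\mu_2).
$$

The response to either string, or to a mixture, is thus almost that of Minkowski space. The interference term instead changes by a relative amount of order one when $r\sim T/(4|\mu_1-\mu_2|)$. Closer to the string, the excitation fringe in Eq. (8) is displaced by $\pi\xi/2$ to first order. For $\xi\gg1$ its contrast falls as $\xi^{-1/2}$ and its displacement approaches $\pi/4$. The real interference term of Ref. [9] has no such displacement.

The scaling variable has a simple interpretation. A quantum that leaves at coordinate angle $\alpha$ from the detector's azimuth carries the phase $-pr\cos(\alpha/\eta_i)$. For light strings the two phases differ by about $pr\,\Delta\eta\,\alpha\sin\alpha$. A distant detector therefore emits radiation that records which branch it was in.

### C. Arbitrary coupling

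For a gapless detector the Dyson series can be summed, as is known for a single spacetime [19]. The commutator of $H_i$ at two times is a number. Hence $S_i$ equals $\exp[-i\lambda(|e\rangle\langle g|+\text{H.c.})\,Y_i]$ up to a phase, where $Y_i=\int\chi\,\phi_i\,d\tau$. For $s,s'=\pm1$,

$$
\langle0|e^{is\lambda Y_1}e^{is'\lambda Y_2}|0\rangle
=\exp\left[-\lambda^2\left(\tfrac12\mathcal F_1+\tfrac12\mathcal F_2+ss'\mathcal L\right)\right].
$$

Absorbing the difference of the two phases into $\Phi$, we find

$$
X^e_{12}=e^{-\lambda^2(\mathcal F_1+\mathcal F_2)/2}\sinh(\lambda^2\mathcal L),\qquad
X^g_{12}=e^{-\lambda^2(\mathcal F_1+\mathcal F_2)/2}\cosh(\lambda^2\mathcal L).\tag{25}
$$

The diagonal terms are $X^e_{ii}=1-X^g_{ii}=(1-e^{-2\lambda^2\mathcal F_i})/2$. These expressions have finite pointlike limits, given by Eq. (19) at $E=0$. The ratio of the two complex fringe amplitudes is $\tanh(\lambda^2\mathcal L)$, independently of $\Phi$.

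## VI. Absence of far-field topological resonances

The resonances of Ref. [9] were displayed at $r\gg T$, where Eq. (1) gives $\mathcal L/\mathcal F_0\to\gcd(N,M)/\sqrt{NM}$. We now show that their absence does not depend on our choice of interferometer.

Consider any cross correlator which, together with the two vacuum Wightman functions, forms a positive matrix $G_{ij}^+$. The smeared vectors (7) span a dense subspace. The Cauchy–Schwarz inequality therefore gives a unique operator $C$ with $\|C\|\le1$ such that

$$
G^+_{12}(x,x')=\langle h_{\eta_1}(x),\,C\,h_{\eta_2}(x')\rangle .
$$

The correlator comes from a unitary identification of the one-particle spaces of the two cones exactly when $C$ is unitary.

Call the correlator *symmetric* if it has the following three properties.

- It is invariant under simultaneous translations and boosts in the $(t,z)$ plane.
- It is homogeneous of degree $-2$ under simultaneous dilations.
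- For some $\rho>0$, it is invariant under $(\vartheta,\vartheta')\to(\vartheta+\vartheta_0,\vartheta'+\rho\vartheta_0)$ for all $\vartheta_0$.

Equation (10) is symmetric with $\rho=1$. Equation (1) is symmetric with $\rho=M/N$.

These properties nearly determine $C$. Translations act by multiplication with $e^{i\omega t-i\kappa z}$, and $(\omega,\kappa)$ determine $(k,p)$. So $C$ acts by a matrix $C_{ll'}(k,p)$. Boosts and dilations rescale $(k,p)$ in the same way in both branches, and they act transitively. The matrix is therefore constant. Rotations then require

$$
C_{ll'}=0\quad\text{unless}\quad l=\rho\,l'.\tag{26}
$$

The column $l'=1$ vanishes unless $\rho$ is an integer. The row $l=1$ vanishes unless $1/\rho$ is an integer. There are consequently two cases.

**The case $\rho\neq1$.** An entire partial wave of one branch is uncorrelated with the field of the other, so $C$ is not unitary. Equation (1) with $N\ne M$ is of this kind. It corresponds to $C_{ll'}=\delta_{Nl,Ml'}$, as one sees by writing $Nl=Ml'=j\operatorname{lcm}(N,M)$ in the mode sum. The unmatched partial waves occupy modes of the covering field that do not exist on the other cone.

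The covering prescription also has no continuous extension to real charges that keeps its symmetries, with $\rho=\eta_2/\eta_1$. For irrational $\rho$ only $C_{00}$ survives. The first estimate below then gives $|\mathcal L|/\mathcal F_0\le\sqrt{\eta_1\eta_2}\,\pi T/2r$. For identical branches, however, $\mathcal L/\mathcal F_0\to1$ at large $r$. A distant detector would thus see a jump under an arbitrarily small change in tension. A similar discontinuity was found for flat cylinders in Ref. [5].

**The case $\rho=1$.** This includes every symmetric unitary identification. The matrix $C$ is diagonal, with entries of modulus at most one. The response is Eq. (15) with each $I_l$ multiplied by a number of modulus at most one. We claim that, for all $\eta_1\ne\eta_2$,

$$
\boxed{\;
\frac{|\mathcal L|}{\mathcal F_0}\le\sqrt{\eta_1\eta_2}
\left[\frac{\pi T}{2r}+\frac{4\sqrt6}{e}\left(\frac{T}{r\,\bar\eta\,|\Delta\eta|}\right)^{1/2}\right].\;}\tag{27}
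$$

The proof uses two estimates of Eq. (17).

First, put $x=2r\sin\alpha=a/\sinh y$. Then

$$
\int_0^\infty q_\nu\,dx=a\int_0^\infty\frac{(\nu+\tanh y)e^{-\nu y}}{\cosh y}\,dy=a,
\qquad
q_\nu\le(1+\nu y)e^{-\nu y}\tanh y\le\frac ax .
$$

For $0<\alpha<\pi/4$ use the integral and $dx/d\alpha\ge\sqrt2\,r$. For $\pi/4<\alpha<\pi/2$ use the pointwise bound and $x\ge\sqrt2\,r$. By the symmetry of $q_\nu$ about $\alpha=\pi/2$,

$$
|I_l|\le\frac2\pi\left(1+\frac\pi4\right)\frac{a}{\sqrt2\,r}\le\frac ar .
$$

Second, let $l\neq0$, so that $\nu=2\bar\eta|l|\ge2$. Then

$$
q_\nu\le(\nu+1)y^2e^{-\nu y}\le\frac{6}{e^2\nu}.
$$

The function $q_\nu(y)$ is log-concave, so it has a single maximum. As $\alpha$ runs from $0$ to $\pi$, the variable $y$ decreases from infinity and then returns. Hence $q_\nu$ vanishes at both ends, and its total variation in $\alpha$ is at most $24/(e^2\nu)$. One integration by parts gives

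$$
|I_l|\le\frac{12}{\pi e^2\,\bar\eta\,|\Delta\eta|\,l^2}.
$$

For positive $s,s'$ we have $\sum_{l\ge1}\min(s,s'/l^2)\le\int_0^\infty\min(s,s'/x^2)\,dx=2\sqrt{ss'}$. Thus

$$
\sum_l|I_l|\le\frac ar+4\left(\frac{12\,a}{\pi e^2\,r\,\bar\eta\,|\Delta\eta|}\right)^{1/2}.
$$

The mean of $a$ in the probability measure $\cos\gamma\,d\gamma$ is $\pi T/2$. Jensen's inequality now proves Eq. (27). By Eqs. (21) and (24), the correlator (10) attains the exponent $1/2$ whenever $0<|\Delta\eta|\le1$.

For integer charges, the far-field value $\gcd(N,M)/\sqrt{NM}$ is therefore replaced by zero whenever $N\neq M$. The difference is already present at the parameters plotted in Ref. [9]. For $N=10$, $M=5$ and $r/T=100$, Eq. (1) gives $\mathcal L/\mathcal F_0\ge1/\sqrt2$, whereas Eq. (27) gives $|\mathcal L|/\mathcal F_0<0.53$.

The far-field interference also vanishes at every coupling and gap. Regularize the point detector by weighting each mode with $e^{-\epsilon\omega}$, for fixed $\epsilon>0$. The contractions are then $\mathcal G_{ij}(2\epsilon+i\Delta\tau)$, where $\mathcal G_{ij}(s)$ is the correlator on the worldline at $\Delta t=-is$. These functions are analytic for $\mathrm{Re}\,s>0$ and satisfy

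$$
|\mathcal G_{12}(s)|^2\le\mathcal G_{11}(\mathrm{Re}\,s)\,\mathcal G_{22}(\mathrm{Re}\,s),\qquad
\mathcal G_{12}(T)=\frac{\mathcal L}{4\pi^2T^2\mathcal F_0}.
$$

Equation (21) with $\Delta\eta=0$ bounds the diagonal functions uniformly in $r$. Equation (27) shows that $\mathcal G_{12}(s)\to0$ as $r\to\infty$ for real $s>0$. Vitali's theorem extends this limit to the half-plane.

Now $\langle e|S_i|g\rangle$ is odd in $\phi_i$, so every Wick term of $X^e_{12}$ contains at least one factor $\mathcal G_{12}$. The convergence bound of Sec. III gives

$$
\lim_{r\to\infty}X^e_{12}=0\qquad(\eta_1\ne\eta_2)\tag{28}
$$

for every $\lambda$, every gap and every integrable switching function.

## VII. Conclusions and further discussion

We have derived the correlator between two cosmic string spacetimes from the evolution of the field through a splitting and recombination of the geometry. The result holds for all real tensions, is independent of the ramps, and fixes the detector probabilities at every coupling.

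The central claim of Ref. [9], that a detector can distinguish a superposition of strings from a mixture, survives and extends to observationally allowed tensions. The signature is different, however. It is a smooth displacement and fading of the excitation fringe, described for light strings by $\mathcal V(\xi)$. Within the symmetric class, the far-field resonances at rational charge ratios require a nonunitary identification of the two fields.

Several idealizations remain. As in Ref. [9], the string is infinite, coherent control of its geometry is assumed, and backreaction is neglected. Our ramps extend over whole null planes. We have not modelled the matter that drives them or imposed energy conditions on it. Histories outside the class (2), such as those that stretch radial distances, may give other correlators. Equation (27) still applies to them if the resulting identification is symmetric and unitary.

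The resonances of superposed cylinders and black holes [4,5] also arise from a covering field. Whether they survive a dynamical recombination is an open question.
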